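# Gaussian concentration of a random contingency table with arbitrary margins

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a uniformly random non-negative integer matrix with prescribed row and column sums, and let $Z$ be Barvinok's typical table. Let $N$ be the total sum, let $r_1$ and $c_1$ be the largest row and column sums, and let $M=\max\{r_1,c_1\}$. We prove that for all margins and every set of cells, the sums of $D$ and $Z$ over the set differ by more than $\gamma M\ln(eN/M)+t$ with probability at most $2\exp\{-t^2/\gamma(N+r_1c_1)\}$, where $\gamma$ is an absolute constant. The logarithm is not needed if the numbers $1+z_{ij}$ are all of the same order. In particular, the law of large numbers holds whenever $M=o(N)$. Examples show that this condition, the term $M$ and the order of the exponent are best possible.

## 1. Introduction and the main result

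**(1.1) Random tables and the typical table.** Let $R=(r_1,\dots,r_m)$ and $C=(c_1,\dots,c_n)$ be vectors of positive integers, each with sum $N$. We write $\Sigma(R,C)$ for the set of *contingency tables* with margins $(R,C)$, that is, of non-negative integer matrices with row sums $R$ and column sums $C$. We study a table $D=(d_{ij})$ drawn uniformly from $\Sigma(R,C)$.

Among non-negative real matrices with these margins, the function
$$\sum_{i,j}\bigl((x_{ij}+1)\ln(x_{ij}+1)-x_{ij}\ln x_{ij}\bigr)$$
has a unique maximizer $Z=(z_{ij})$, called the *typical table*. By [Ba09, Lemma 1.4] and strict concavity, $Z$ is the unique positive matrix with margins $(R,C)$ of the form
$$z_{ij}=\frac{\xi_i\eta_j}{1-\xi_i\eta_j},\qquad \xi_i,\eta_j>0. \tag{1.1.1}$$
For a set $S$ of cells, $\sigma_S(X)$ denotes the sum of the entries of a matrix $X$ over $S$. We ask how close $\sigma_S(D)$ is to $\sigma_S(Z)$.

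**(1.2) Earlier results.** For $0<\delta\le1$, margins are called $\delta$-*smooth* if $N\ge\delta mn$ and all the numbers $mr_i/N$ and $nc_j/N$ lie between $\delta$ and $1/\delta$. Barvinok [Ba10, Theorem 1.5] proved the following. Suppose that the margins are $\delta$-smooth, that $n\ge m\ge q(\delta,\kappa)$, that $|S|\ge\delta mn$ and that $\epsilon=\delta m^{-1/3}\ln n\le 1$. Then
$$|\sigma_S(D)-\sigma_S(Z)|\le\epsilon\,\sigma_S(Z)$$
with probability at least $1-2n^{-\kappa n}$.

His proof represents $D$ as a matrix of independent geometric variables conditioned on its margins, and divides a large deviation bound by the probability of the condition. Brändén, Leake and Pak [B+23] improved the lower bound for this probability. Barvinok and Hartigan [BH12] found its asymptotics for a class of margins where all $z_{ij}$ are of the same order.

Dittmer, Lyu and Pak [D+20] used the same method for margins taking two values. Lyu and Mukherjee [LM24] extended it to general base measures. They proved concentration in the cut norm for *tame* margins, which in our setting means $\delta\le z_{ij}\le1/\delta$.

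For tame $n\times n$ margins the conditioning costs a factor $e^{O(n\ln n)}$. The method therefore gives a relative error of order $\sqrt{(\ln n)/n}$, while for independent entries the order is $1/n$. Fluctuations at the natural scale were recently described by Duan, Lyu and Powell [D+26] for a different model, the weighted Fisher–Yates distribution.

We do not use the conditioning argument, and we make no assumptions about the margins.

**(1.3) Definitions and notation.** We order the margins so that $r_1\ge\dots\ge r_m$ and $c_1\ge\dots\ge c_n$. By (1.1.1), the numbers $\xi_i$, $\eta_j$ and $z_{ij}$ are then non-increasing in $i$ and $j$. Let
$$M=\max\{r_1,c_1\},\qquad V=N+r_1c_1,\qquad \Lambda=1+\ln\min\left\{\frac NM,\ \frac{1+z_{11}}{1+z_{mn}}\right\}.$$
Note that $N/M\le\min\{m,n\}$.

We write $\langle A,X\rangle=\sum a_{ij}x_{ij}$, and $\|X\|$ for the sum of the absolute values of the entries of a matrix or vector. A *line* is a row or a column. The notation $a\lesssim b$ means that $a\le\gamma b$ for an absolute constant $\gamma$.

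**(1.4) Theorem.** *There is an absolute constant $\gamma>0$ such that for all margins $(R,C)$, every matrix $A$ with entries in $[0,1]$ and every $t\ge0$,*
$$\Pr\Bigl\{|\langle A,D\rangle-\langle A,Z\rangle|\ \ge\ \gamma\Lambda M+t\Bigr\}\ \le\ 2\exp\left\{-\frac{t^2}{\gamma V}\right\}.$$
*Moreover, $\|\mathbf E D-Z\|\le\gamma\Lambda M$.*

Taking for $A$ the indicator of $S$, we obtain two corollaries.

**(1.5) Corollary.** *For any sequence of margins with $M/N\to0$ and any sets $S$, the ratio $(\sigma_S(D)-\sigma_S(Z))/N$ tends to $0$ in probability.*

**(1.6) Corollary.** *For every $0<\delta\le1$ there is $\gamma(\delta)>0$ with the following property. If the margins are $\delta$-smooth, $n\ge m$, $|S|\ge\delta mn$ and $\epsilon\ge\gamma(\delta)\Lambda/m$, then*
$$\Pr\bigl\{|\sigma_S(D)-\sigma_S(Z)|\ge\epsilon\,\sigma_S(Z)\bigr\}\le2\exp\{-\epsilon^2mn/\gamma(\delta)\}.$$

Thus for smooth margins the relative error is $O((\ln m)/m)$, however large $n$ is, and for tame smooth margins it is $O(1/m)$. At the confidence level $1-2n^{-\kappa n}$ of [Ba10], the error $m^{-1/3}\ln n$ becomes $O(\sqrt{(\ln n)/m})$.

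**(1.7) Sharpness and an open question.** In Section 6 we show that even for smooth and tame margins, neither $V$ nor $M$ can be replaced by a quantity of smaller order. We also show that Corollary 1.5 fails if we only assume $M\le cN$, for any fixed $c>0$.

The factor $\Lambda$ is bounded if the entries of $Z$ are bounded above, which includes tame margins and allows arbitrarily sparse tables. It is also bounded if the entries of $Z$ are all of the same order. On these classes the bound of Theorem 1.4 is optimal up to constants. We expect that $\Lambda$ can be replaced by $1$ for all margins, but we have not proved this.

In Section 2, we prove an inequality for weighted numbers of tables with neighboring margins.

In Section 3, we deduce that the expectation of a weighted random table nearly has the form (1.1.1).

In Section 4, we show that such a matrix is close to $Z$.

In Section 5, we prove Theorem 1.4 and its corollaries. Section 6 contains the examples.

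## 2. Preliminaries: an inequality for weighted numbers of tables

**(2.1) Weighted tables.** Fix weights $w_{ij}>0$. We encode margins by an integer vector $b$ indexed by the $m+n$ lines. Its coordinate at a row is the row sum, and its coordinate at a column is *minus* the column sum. Let $e_v$ be the basis vector of the line $v$. The letters $i,i'$ always denote rows, and $j,l$ as indices denote columns. A matrix $X$ thus has margins $\partial X=\sum x_{ij}(e_i-e_j)$. Let
$$T(b)=\sum_{X:\ \partial X=b}\ \prod_{i,j}w_{ij}^{x_{ij}},$$
where $X$ ranges over non-negative integer matrices.

We call $b$ *feasible* if $T(b)>0$. This means that the prescribed row and column sums are non-negative and have equal totals. For feasible $b$, let $\Pr_b$ be the measure on tables proportional to the summands, and let $\mu(b)$ be its expectation. If $E_{ij}$ is the matrix unit, then
$$\Pr\nolimits_b\{d_{ij}\ge k\}=w_{ij}^k\,\frac{T(b-k(e_i-e_j))}{T(b)}, \tag{2.1.1}$$
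and, conditioned on this event, $D-kE_{ij}$ has the law $\Pr_{b-k(e_i-e_j)}$.

**(2.2) Theorem.** *For all lines $u,v,s$ and all $b$,*
$$T(b)\,T(b+e_u+e_v-2e_s)\ \le\ T(b+e_u-e_s)\,T(b+e_v-e_s). \tag{2.2.1}$$

The case $u=v$ is contained in the log-concavity theorem of Leake and Mohammadi Yekta [LY26]. Analogous inequalities for optimal network flows go back to Gale and Politof [GP81]. The induction below uses ideas of Efron [Ef65] and of Feder and Mihail [FM92].

*Proof.* Let $0<\epsilon<1$ satisfy $\epsilon^2w_{ij}<1$ for all $i,j$. For a set $E$ of cells, let
$$T_E(b)=\sum_X\epsilon^{\|b-\partial X\|}\prod_{i,j}w_{ij}^{x_{ij}},$$
summed over non-negative integer matrices supported on $E$. This is finite and positive for every integer vector $b$. If $E$ consists of all cells, then $T_E\to T$ as $\epsilon\to0$.

Add a dummy index $*$ with $e_*=0$. We prove (2.2.1) for $T_E$, with $*$ allowed among $u,v,s$, by induction on $|E|$. The inequality is symmetric in $u$ and $v$, and trivial if $s\in\{u,v\}$, so we assume $s\notin\{u,v\}$. It says that
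$$F_E(b)=T_E(b+e_u-e_s)/T_E(b)$$
does not increase when $e_v-e_s$ is added to $b$. By a translation of $b$, it is equivalent to the same statement with both $e_u-e_s$ and $e_v-e_s$ negated. We call that the *reflected form*.

*Case 1: $v$ is a line containing a cell of $E$.* Let $v'$ be the other line through this cell, let $E'$ be $E$ without the cell, and let $a=e_v-e_{v'}$. Then
$$T_E(b)=\sum_{y\in\mathbb Z}f(y)\,T_{E'}(b-ya),$$
where $f$ is a geometric progression on a half-line and is zero elsewhere. Let $y_b$ be a random integer with law proportional to the summands. Then $F_E(b)=\mathbf E\,F_{E'}(b-y_ba)$.

Let $b'=b+e_v-e_s$, so that $b'-a=b+e_{v'}-e_s$. By the reflected form of the induction hypothesis,
$$\frac{T_{E'}(b'-ya)}{T_{E'}(b-ya)}\ \text{ is non-decreasing in }y,\qquad \frac{T_{E'}(b'-a-ya)}{T_{E'}(b-ya)}\ \text{ is non-increasing in }y.$$
Also, $f(y+1)f(y')\ge f(y)f(y'+1)$ for $y<y'$. Hence $y_b\le y_{b'}\le y_b+1$ in the likelihood ratio order, and therefore stochastically.

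Under the quantile coupling we have $y_{b'}-y_b\in\{0,1\}$. So $b'-y_{b'}a$ is obtained from $b-y_ba$ by adding either $e_v-e_s$ or $e_{v'}-e_s$. By induction, neither step increases $F_{E'}$. Thus $F_E(b')\le F_E(b)$.

*Case 2: neither $u$ nor $v$ is a line containing a cell of $E$.* This includes $E=\emptyset$. Now $T_E(b)$ is the product of the factors $\epsilon^{|b_x|}$ for $x\in\{u,v\}\setminus\{*\}$ and of a function of the other coordinates. Each of these factors satisfies (2.2.1), so it remains to check that $T_E$ is log-concave in the direction $e_s$. This is clear if $s=*$ or if $s$ contains no cell of $E$. Otherwise it is Case 1 for the triple $(s,s,*)$. $\square$

**(2.3) Corollary.** *Let $b$ be feasible.*

1. *Let $u\neq v$ be lines and let $b'=b\pm(e_v-e_u)$ be feasible, with the sign chosen so that the sum in the line $v$ grows by $1$. Then $\Pr_{b'}\{d_{ij}\ge k\}\ge\Pr_b\{d_{ij}\ge k\}$ for all $k$ and all cells $(i,j)$ of $v$. In particular, the entries of $\mu(b')-\mu(b)$ in $v$ are non-negative and sum to $1$.*
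2. *For $k,k'\ge 0$ we have $\Pr_b\{d_{ij}\ge k+k'\}\le\Pr_b\{d_{ij}\ge k\}\Pr_b\{d_{ij}\ge k'\}$.*
3. *Column $l$ of $\mu(b+e_i-e_l)-\mu(b)$ has norm $1$, and every other column has norm at most $2$.*

*Proof.* Let $a=e_i-e_j$. Iterating (2.2.1) or its reflected form for the positive function $T_E$, and then letting $\epsilon\to0$, we get
$$T(b'-ka)T(b)\ge T(b')T(b-ka),\qquad T(b)T(b-(k+k')a)\le T(b-ka)T(b-k'a).$$
Parts (1) and (2) follow by (2.1.1). In Part (3), the claim about column $l$ is a case of Part (1). For a column $j\ne l$, use Part (1) to compare both matrices with $\mu(b+e_i-e_j)$. $\square$

## 3. The expectation of a weighted random table

Equation (1.1.1) says that $p_{ij}(1+z_{ij})=z_{ij}$ for the rank one matrix $p_{ij}=\xi_i\eta_j$. We now prove an approximate version for the true expectation. The matrix $(p_{ij})$ is built from ratios of counts at neighboring margins. Such ratios are also the basis of the enumeration method of Liebenau and Wormald [LW24].

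**(3.1) Definition.** Let $\mu=(\mu_{ij})$ be a non-negative matrix with margins $(R,C)$ and let $0<\theta\le1$. A matrix $P=(p_{ij})$ with $0<p_{ij}<1$ is a *$\theta$-profile* of $\mu$ if the following conditions hold.

1. We have $p_{ij}=x_iy_je^{\tau_{ij}}$ with $x_i,y_j>0$ and $0\le\tau_{ij}\le\theta$.
2. We have $\sum_jp_{ij}\lesssim r_i$ and $\sum_ip_{ij}\lesssim c_j$.
3. The residuals $\rho_{ij}=p_{ij}(1+\mu_{ij})-\mu_{ij}$ satisfy $|\rho_{ij}|\le\alpha_{ij}+\beta_{ij}$, where $\alpha_{ij},\beta_{ij}\ge0$ and
$$\sum_j\alpha_{ij}\lesssim\max_jp_{ij}\ \text{ for all } i,\qquad\sum_i\beta_{ij}\lesssim\max_ip_{ij}\ \text{ for all } j.$$

We fix one implied constant for all these inequalities, large enough for the next proposition. The definition is then invariant under transposition.

**(3.2) Proposition.** *Let $0<\theta\le1/5$, let $1\le w_{ij}\le e^\theta$ for all $i,j$, and let $b$ encode $(R,C)$. Then $\mu=\mu(b)$ has a $5\theta$-profile.*

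*Proof. Step 1: the ratios.* For columns $l,j$ let $\phi(l,j)=T(b+e_l-e_j)/T(b)>0$. Theorem 2.2 at the point $b+e_j-e_{j'}$, with $s=j$, gives
$$\phi(l,j)\phi(j,j')\le\phi(l,j').$$
So the product of $\phi$ along any cycle is at most $1$. Hence there is a column $o$ with $\phi(o,j)\le1$ for all $j$.

For a line $v$ let $b^v=b+e_o-e_v$. These margins are feasible, $b^o=b$, and $b^j=b^i+e_i-e_j$. Write $\Pr^v$ and $\mu^v$ for the corresponding measure and expectation, and let
$$q_{ij}=\Pr\nolimits^j\{d_{ij}\ge1\}=w_{ij}\frac{T(b^i)}{T(b^j)},\qquad \bar q_j=\max_iq_{ij}.$$
By the choice of $o$, we have $\bar q_o\le 2\bar q_j$ for all $j$. Conditioning on $d_{ij}\ge1$ gives
$$\mu^j_{ij}=q_{ij}(1+\mu^i_{ij}). \tag{3.2.1}$$

For a column $l$, define the matrix
$$\nu^l=\sum_iq_{il}\,\mu^i\Big/\sum_iq_{il}.$$
The coefficients of this convex combination are proportional to $w_{il}T(b^i)$. So any two of the matrices $\nu^l$ agree entrywise within a factor $e^{2\theta}<2$.

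*Step 2: line sums.* Clearly $\sum_iq_{ij}\le c_j+1$. To bound the row sums, fix $j\ne o$. By (2.1.1), for all rows $i,i'$,
$$q_{ij}\Pr\nolimits^i\{d_{i'j}\ge1\}=q_{i'j}\Pr\nolimits^{i'}\{d_{ij}\ge1\}.$$
Let $a^v$ be the expected number of non-zero entries in column $j$ under $\Pr^v$. Summing over $i'$, we get $q_{ij}a^i\le a^j\nu^j_{ij}$.

We have $a^i\ge1$ because $c_j\geq 1$, and $a^j\le a^i+1$ by Corollary 2.3(1). Hence $q_{ij}\le2\nu^j_{ij}\le4\nu^o_{ij}$. Row $i$ of $\nu^o$ has sum at most $r_i$, so $\sum_jq_{ij}\le1+4r_i$.

*Step 3: a correction.* We find numbers $\kappa_{ij}=\kappa_j\omega_{ij}$, with $1/2\le\kappa_j\le1$ and $e^{-2\theta}\le\omega_{ij}\le e^{2\theta}$, such that $\kappa_{ij}q_{ij}<1$ and
$$\sum_i|\kappa_{ij}\mu^j_{ij}-\mu_{ij}|\lesssim\bar q_j\quad\text{for all }j. \tag{3.2.2}$$

If $\bar q_j>1/8$, take $\kappa_{ij}=c_j/(c_j+1)$. The sum in (3.2.2) is then at most $2$, by Corollary 2.3(1). If $\bar q_j\le1/8$ and $j=o$, take $\kappa_{ij}=1$. The sum is then $0$.

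Suppose that $\bar q_j\le1/8$ and $j\ne o$. Take $\kappa_j=c_j/(c_j+1)$ and choose $\omega_{ij}$ so that $\nu^o_{ij}=\omega_{ij}\nu^j_{ij}$. Writing $X_{\bullet j}$ for column $j$ of $X$, put $U^j=\kappa_j\mu^j_{\bullet j}$ and $U^o=\mu_{\bullet j}$. Since $\bar q_o\le2\bar q_j\le 1/4$, it suffices to prove that
$$\|U^l-\nu^l_{\bullet j}\|\lesssim\bar q_l\quad\text{for }l\in\{j,o\}. \tag{3.2.3}$$

Let $t$ be the sum of column $l$ under $\Pr^l$. For $k\ge1$ let $S_{ik}=\Pr^l\{d_{il}\ge k\}$, so that $\sum_{i,k}S_{ik}=t$. Omitting the terms with $S_{ik}=0$, we have
$$t\mu^l=\sum_i\mathbf E^l(d_{il}D)=\sum_{i,k}S_{ik}\Bigl(\mu\bigl(b^l-k(e_i-e_l)\bigr)+kE_{il}\Bigr).$$
Subtract $\sum_{i,k} S_{ik}E_{il}=\sum_i\mu^l_{il}E_{il}$ from both sides, take column $j$ and divide by $t$. In both cases $l=j$ and $l=o$ we get
$$U^l=\frac1t\sum_{i,k}S_{ik}U_{ik},\qquad U_{ik}=\Bigl(\mu\bigl(b^i-(k-1)(e_i-e_l)\bigr)+(k-1)E_{il}\Bigr)_{\bullet j}.$$

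By Corollary 2.3(3), $\|U_{ik}-\mu^i_{\bullet j}\|\le2(k-1)$, and all the vectors $\mu^i_{\bullet j}$ are at distance $1$ from $\mu^j_{\bullet j}$. Hence $\|U_{ik}-\nu^l_{\bullet j}\|\le2k$. The terms with $k=1$ cancel: by the definition of $\nu^l$,
$$\sum_iS_{i1}(U_{i1}-\nu^l_{\bullet j})=0.$$
Finally, $S_{ik}\le q_{il}\bar q_l^{\,k-1}$ by Corollary 2.3(2), and $\sum_iq_{il}\le t$. So the left side of (3.2.3) is at most $\sum_{k\ge2}2k\bar q_l^{\,k-1}\lesssim\bar q_l$.

*Step 4: the profile.* Let $p_{ij}=\kappa_{ij}q_{ij}$, and note that $1/4\le\kappa_{ij}\le2$. Condition (1) holds with $5\theta$, because $e^{-2\theta}\le w_{ij}\omega_{ij}\le e^{3\theta}$. Condition (2) follows from Step 2. By (3.2.1),
$$\rho_{ij}=p_{ij}(\mu_{ij}-\mu^i_{ij})+(\kappa_{ij}\mu^j_{ij}-\mu_{ij}).$$
By Corollary 2.3(1), the numbers $\mu_{ij}-\mu^i_{ij}$ are non-negative and sum to $1$ over $j$. Together with (3.2.2), this gives Condition (3). $\square$

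## 4. Stability of the typical table

This section is deterministic. Its goal is the following result.

**(4.1) Proposition.** *If a non-negative matrix $\mu$ with margins $(R,C)$ has a $\theta$-profile, then $\|\mu-Z\|\lesssim\Lambda M+\theta V$.*

The difference $\mu-Z$ resembles an electrical current. We estimate it across level sets of a potential, as is done for electrical flows in, for example, [KM11].

**(4.2) Notation and first estimates.** Fix a $\theta$-profile $P$, and let $H\lesssim M$ be its largest line sum. By (3.1)(1), the row maxima of $P$ are attained in a single column up to a factor $e$, and similarly for the column maxima. So (3.1)(3) gives
$$\|\rho\|\lesssim H,\qquad\sum_{i,j}g_{ij}|\rho_{ij}|\lesssim\sum_i\max_jg_{ij}+\sum_j\max_ig_{ij}\quad\text{for all }g_{ij}\ge0. \tag{4.2.1}$$

From now on we omit the indices $ij$ where no confusion can arise. Let $f=(1+z)|\rho|$. Since $z_{ij}\le z_{i1}$ and $z_{ij}\le z_{1j}$, we have
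$$\sum f\lesssim M,\qquad\sum z(1+\mu)\le V,\qquad\sum z(1+z)\le V. \tag{4.2.2}$$

Let $Y=\mu-Z$, with positive and negative parts $Y^+$ and $Y^-$. All line sums of $Y$ vanish, so $\|Y\|=2\sum Y^-$. Define
$$h_i=\ln(x_i/\xi_i),\qquad h_j=-\ln(y_j/\eta_j),\qquad\Delta_{ij}=h_i-h_j,\qquad\zeta_{ij}=\xi_i\eta_j.$$
Then $p=\zeta e^{\Delta+\tau}$ and $\zeta=z/(1+z)$. The definition of $\rho$ can be rewritten in two ways:
$$Y=z(1+\mu)(e^{\Delta+\tau}-1)-(1+z)\rho, \tag{4.2.3}$$
$$(1-p)Y=(1+z)(p-\zeta)-\rho. \tag{4.2.4}$$

Let $\psi=z\min\{1,(1+z)|\Delta|\}$. We claim that
$$Y^-\le\psi+f,\qquad\psi\lesssim|Y|+f+\theta z(1+z). \tag{4.2.5}$$
If $Y<0$, then $\mu<z$, so (4.2.3) gives $Y^-\le z(1+z)|\Delta|+f$. As also $Y^-\le z$, the first inequality follows. The second is clear if $\mu\le z/2$. If $\mu>z/2$, it follows from (4.2.3) and the bound $|e^x-1|\ge\frac12\min\{1,|x|\}$.

We say that a real number $t$ *cuts* the cell $(i,j)$ if $t$ lies in the closed interval between $h_i$ and $h_j$.

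**(4.3) Lemma.** *Let $\mathcal T$ be a finite family of pairs $(t,\ell)$ of real numbers with $\theta\le\ell\le2$. Let $\Omega$ be the set of cells such that, for some $(t,\ell)\in\mathcal T$, the cell is cut by $t$ and has $|\Delta|\ge\ell$. Then*
$$\sum_\Omega|Y|\lesssim M+\theta V+\sum_{(t,\ell)\in\mathcal T}\ \sum_{i,j}|\rho_{ij}|\min\{1+z_{ij},\,1/\ell\}. \tag{4.3.1}$$
*Moreover, if $\Omega'$ is the set of cells cut by at least one of $L\ge1$ given numbers, then*
$$\sum_{\Omega'}(|Y|+\psi)\lesssim LM+\theta V. \tag{4.3.2}$$

*Proof.* Let $\Phi$ be a primitive of the function
$$x\longmapsto\max\{1/\ell:\ (t,\ell)\in\mathcal T,\ |x-t|\le\ell\},$$
where $\max\emptyset=0$. Let $\Phi_{ij}=|\Phi(h_i)-\Phi(h_j)|$. Then $\Phi_{ij}\ge1$ on $\Omega$, and in every cell
$$\Phi_{ij}\le|\Delta_{ij}|/\theta,\qquad\Phi_{ij}\le\sum_{\mathcal T}\min\{2,|\Delta_{ij}|/\ell\}.$$
Since the line sums of $Y$ vanish, $\sum Y_{ij}(\Phi(h_i)-\Phi(h_j))=0$. As $\Phi$ is non-decreasing, this gives
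$$\sum_\Omega|Y|\le\sum_{i,j}|Y_{ij}|\Phi_{ij}=2\sum_{Y\Delta<0}|Y_{ij}|\Phi_{ij}.$$

The cells with $Y\Delta<0$ are of three kinds. We apply (4.2.3) to each.

- If $-2\theta<\Delta<0$, then $\Phi_{ij}\le2$ and $|Y|\lesssim\theta z(1+\mu)+f$. These cells contribute $O(M+\theta V)$.
- If $\Delta>0$, then $|Y|\le f$. Also $p<1$ gives $\Delta\le\ln(1/\zeta)\le1/z$.
- If $\Delta\le-2\theta$, then $\Delta+\tau\le\Delta/2$, so $Y+z(1+\mu)(1-e^{\Delta/2})\le f$. Since $\mu>z$, we get $|Y|\le f$ and $z(1-e^{\Delta/2})\le|\rho|\lesssim1$.

In the last two cases, either $z\lesssim1$ or $|\Delta|\lesssim1/(1+z)$. Since $\ell\le2$, either alternative gives
$$|Y_{ij}|\Phi_{ij}\lesssim f_{ij}\sum_{\mathcal T}\min\left\{1,\frac1{\ell(1+z_{ij})}\right\}.$$
This proves (4.3.1).

For (4.3.2), take every $\ell$ equal to $\theta$. Each inner sum in (4.3.1) is at most $\sum f\lesssim M$. The cells with $|\Delta|<\theta$ contribute $O(M+\theta V)$ to $\sum|Y|$, by (4.2.3). The bound for $\psi$ follows from (4.2.5). $\square$

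**(4.4) Lemma.** *For any weights $a_i,b_j>0$ there are two real numbers such that the set $\Omega$ of cells cut by at least one of them satisfies, for all $k>0$,*
$$\sum_{i,j}a_ib_j\min\{1,k|\Delta_{ij}|\}\le8\sum_\Omega a_ib_j\min\{1,k|\Delta_{ij}|\}.$$

*Proof.* We may assume that $\sum a_i=\sum b_j=1$. Let $t$ be a median of the $h_j$ with weights $b_j$, and let $t'$ be a median of the $h_i$ with weights $a_i$. Consider the metric $d(x,y)=\min\{1,k|x-y|\}$, and let $B$ be the sum over $\Omega$.

For each $i$, the columns $j$ such that $t$ cuts $(i,j)$ have total weight at least $1/2$, and $d(h_i,h_j)\ge d(h_i,t)$ for these columns. Hence $\sum a_id(h_i,t)\le2B$. Similarly, $\sum b_jd(h_j,t')\le2B$.

The rows with $d(h_i,t)\ge d(t',t)$ have weight at least $1/2$, so $d(t,t')\le4B$. The triangle inequality completes the proof. $\square$

**(4.5) Lemma.** *We have $\|Y\|\lesssim M\left(1+\ln\dfrac{1+z_{11}}{1+z_{mn}}\right)+\theta V$.*

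*Proof.* Let $\mathcal K$ be the set of $k\in\{1,2,4,\dots\}$ with $(1+z_{mn})/2<k\le1+z_{11}$. Let $\psi^{(k)}=k\zeta^k\min\{1,k|\Delta|\}$. In every cell,
$$\psi\ \lesssim\ \sum_{k\in\mathcal K}\psi^{(k)}\ \le\ 4\sum_{s\ge1}\zeta^s\min\{1,s|\Delta|\}\ \le\ 4\psi.$$
For the first inequality, take $k\in\mathcal K$ with $k\le1+z<2k$ and use $\zeta^{k-1}\ge\zeta^z\ge1/e$. For the second, compare $\psi^{(k)}$ with the terms $k/2<s\le k$. For the third, use $\sum\zeta^s=z$ and $\sum s\zeta^s=z(1+z)$.

Apply Lemma 4.4 for each $k\in\mathcal K$, with weights $\xi_i^k$ and $\eta_j^k$. We obtain $2|\mathcal K|$ numbers such that $\sum\psi\lesssim\sum_{\Omega'}\psi$, where $\Omega'$ is the set of cells that they cut. The lemma follows from (4.3.2) and (4.2.5). $\square$

It remains to prove the bound with $\ln(N/M)$. We begin with the largest lines.

**(4.6) Lemma.** *For $K\ge1$, the sum of $|Y|$ over the first $K$ rows is $O(M\ln(eK)+\theta V)$. The same holds for the first $K$ columns.*

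*Proof.* By symmetry it suffices to treat rows.

*Step 1: replacing $\mu$ by a matrix of the form (1.1.1).* Let $z'_{ij}=x_iy_j/(1-x_iy_j)$. Then
$$z'-\mu=(1+z')\rho-(e^\tau-1)z'(1+\mu). \tag{4.6.1}$$
In particular, $z'\le2\mu$ in every cell where $z'\ge1$ and $|\rho|\le1/4$.

By (4.2.1), there is an absolute integer constant $k_0$ such that every $k_0\times k_0$ submatrix has a cell with $|\rho|\le1/4$. We may assume that $m,n>k_0$, since otherwise $\|Y\|\le2N\lesssim M$. Let $I_0$ consist of $k_0$ rows with the largest $x_i$. List the columns by decreasing $y_j$ and divide them into consecutive groups $J_0,J_1,\dots$ of size $k_0$, the last possibly smaller. Let $I$ and $J$ be the complements of $I_0$ and $J_0$.

For each full group $J_s$, choose a cell of $I_0\times J_s$ with $|\rho|\le1/4$, and let $m_s$ be the entry of $\mu$ in that cell. Then $\sum_sm_s\le k_0M$. For $i\in I$ and $j\in J_{s+1}$, the entry $z'_{ij}$ does not exceed the value of $z'$ in the chosen cell. So $z'_{ij}\le2m_s$ if $z'_{ij}\ge1$, and $z'_{ij}\le2p_{ij}$ otherwise. Hence the row sums of $z'$ on $I\times J$ are $O(M)$. By symmetry, so are the column sums.

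On $I\times J$, the row maxima of $z'$ lie in one column and the column maxima lie in one row. Using (4.2.1) and (4.6.1), we get
$$\sum_{I\times J}(1+z')|\rho|\lesssim M,\qquad\sum_{I\times J}z'\lesssim N,\qquad\sum_{I\times J}z'\mu\lesssim M\min\{r_1,c_1\}=r_1c_1.$$
Let $X_{ij}=z'_{ij}-z_{ij}$. By (4.6.1), and since the columns of $J_0$ contribute $O(M)$ to $\|Y\|$,
$$\sum_{I\times J}|X-Y|\lesssim M+\theta V,\qquad\sum_{i\in I}\Bigl|\sum_{j\in J}X_{ij}\Bigr|\lesssim M+\theta V. \tag{4.6.2}$$

*Step 2: comparing a row with a larger one.* We have
$$X_{ij}=\sum_{k\ge1}(\xi_i\eta_j)^k\bigl(e^{k\Delta_{ij}}-1\bigr). \tag{4.6.3}$$
Divide the rows $i\in I$ with $i\le K$, in increasing order of $i$, into groups $G_0,G_1,\dots$ of sizes $1,2,4,\dots$, the last possibly smaller. Let $t_s$ be a median of $h_i$ over $G_s$.

To each $i\in G_{s+1}$ assign a row $i'\in G_s$, with $h_{i'}\le t_s$ if $h_i\ge t_s$, and with $h_{i'}\ge t_s$ otherwise. Since $t_s$ is a median, this can be done so that no row is used more than $8$ times. Note that $\xi_{i'}\ge\xi_i$.

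If $h_i\ge t_s$ and $X_{ij}<0$, then $h_{i'}\le t_s\le h_i<h_j$. If $h_i<t_s$ and $X_{ij}>0$, then $h_j<h_i<t_s\le h_{i'}$. In both cases $t_s$ cuts $(i',j)$, and $|X_{ij}|\le|X_{i'j}|$ by (4.6.3). We have thus bounded either the whole negative part or the whole positive part of row $i$. Therefore
$$\sum_{j\in J}|X_{ij}|\le\Bigl|\sum_{j\in J}X_{ij}\Bigr|+2\sum_{j\in J:\ t_s\text{ cuts }(i',j)}|X_{i'j}|.$$

Sum over $i$, and apply (4.6.2) and then (4.3.2) with $L\le1+\log_2K$. The lines in $I_0$, $J_0$ and $G_0$ contribute only $O(M)$ to $\|Y\|$, so the lemma follows. $\square$

**(4.7) Proof of Proposition 4.1.** Let $\epsilon=M/N$, and let $K$ be the least power of $2$ with $K\ge\epsilon^{-3}$. By Lemmas 4.5 and 4.6, it suffices to show that
$$\sum_{i,j\ge K}Y_{ij}^-\lesssim M+\theta V. \tag{4.7.1}$$

After transposing if necessary, the largest line sum $H$ of $P$ is that of a row $i_0$. Since $x_{i_0}y_j<1$,
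$$Hp_{ij}\le e^2x_iy_jx_{i_0}\sum_ly_l\le e^2\sum_lp_{il}\lesssim r_i\le N/i.$$
Let $K'$ be a sufficiently large absolute multiple of $N/H$. Then $p_{ij}\le1/2$ whenever $i\ge K'$.

*The rows $i\ge K'$.* In these rows $p>\zeta$ implies $z\le1$, so (4.2.4) gives
$$Y^+\le4(p-\zeta)^++2|\rho|\lesssim p\min\{1,|\Delta|\}+\theta p+|\rho|.$$
Conversely, in every cell of the matrix, (4.2.4) gives
$$p\min\{1,|\Delta|\}\le2|p-\zeta|+\theta p\le2|Y|+2|\rho|+\theta p.$$
Apply Lemma 4.4 with weights $x_i,y_j$ and $k=1$, and then (4.3.2) with $L=2$. Since $\sum p\lesssim N$, we obtain
$$\sum p\min\{1,|\Delta|\}\lesssim M+\theta V.$$
In each row, $Y^+$ and $Y^-$ have equal sums. So the rows $i\ge K'$ contribute $O(M+\theta V)$ to (4.7.1).

*The remaining cells.* Each of them lies in a *hook* $\{(i,j):a\le\min\{i,j\}<2a\}$, where $a$ is a power of $2$ with $K\le a<K'$ and $a\le\min\{m,n\}$.

For each such $a$, sort the numbers $h_i$ with $a\le i<2a$ and mark every $\lceil\epsilon a\rceil$-th one. Do the same for the $h_j$ with $a\le j<2a$. This gives at most $2/\epsilon$ marks. Pair each of them with
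$$\ell_a=\theta+\frac{\epsilon}{1+z_{aa}}.$$
We divide the cells of the hooks into three classes.

First, consider the cells cut by no mark of their own hook. For a fixed column $j$, at most $\epsilon a$ rows with $a\le i<2a$ give such a cell, and the symmetric statement holds for a fixed row. Since $Y^-\le z$, these cells contribute at most
$$\sum_a\epsilon a(r_a+c_a)\le4\epsilon N=4M.$$

Second, consider the cells of hook $a$ with $|\Delta|<\ell_a$. Here $z\le z_{aa}$, so (4.2.5) gives $Y^-\le\theta z(1+z)+\epsilon z+f$. Over all hooks, these cells contribute $O(M+\theta V)$.

Third, by (4.3.1), all the other cells contribute at most a constant times
$$M+\theta V+\epsilon^{-2}\sum_a\sum_{i,j}|\rho_{ij}|\bigl(1+\min\{z_{ij},z_{aa}\}\bigr). \tag{4.7.2}$$
We claim that the inner sum is $O(N/a)$. Since $a<K'$, we have $\|\rho\|\lesssim H\lesssim N/a$. This settles the case $z_{aa}\le1$.

If $z_{aa}>1$, then the inequality $\zeta_{aj}\ge\zeta_{1j}\zeta_{aa}$ gives $1/z_{aj}\le2/z_{1j}+1/z_{aa}$. Hence $\min\{z_{1j},z_{aa}\}\le3z_{aj}$, and likewise $\min\{z_{i1},z_{aa}\}\le3z_{ia}$. By (4.2.1),
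$$\sum_{i,j}|\rho_{ij}|\min\{z_{ij},z_{aa}\}\lesssim r_a+c_a\le2N/a,$$
which proves the claim.

The last term of (4.7.2) is therefore $O(\epsilon^{-2}N/K)=O(M)$, and (4.7.1) follows. $\square$

## 5. Proof of Theorem 1.4

**(5.1) The Laplace transform.** For $\theta\ge0$, let $\mu_\theta$ be the expectation of a table with margins $(R,C)$ and weights $w_{ij}=e^{\theta a_{ij}}$. There is an absolute constant $\gamma_1$ such that
$$\|\mu_\theta-Z\|\le\gamma_1(\Lambda M+\theta V)\quad\text{for all }\theta\ge0.$$
For $0<\theta\le1/5$ this follows from Propositions 3.2 and 4.1. For $\theta>1/5$ it holds because the left side is at most $2N\le 2V$. For $\theta=0$ it follows by continuity, and this is the bound for $\|\mathbf ED-Z\|$.

The derivative in $\theta$ of $\ln\mathbf Ee^{\theta\langle A,D-Z\rangle}$ is $\langle A,\mu_\theta-Z\rangle$. Integrating, we obtain
$$\mathbf E\,e^{\theta\langle A,D-Z\rangle}\le\exp\{\gamma_1\theta\Lambda M+\gamma_1\theta^2V/2\}. \tag{5.1.1}$$
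Markov's inequality with $\theta=t/(\gamma_1V)$ gives
$$\Pr\{\langle A,D-Z\rangle\ge\gamma_1\Lambda M+t\}\le\exp\{-t^2/(2\gamma_1V)\}.$$
Replacing each $a_{ij}$ by $1-a_{ij}$ changes the sign of $\langle A,D-Z\rangle$ and gives the other tail. $\square$

**(5.2) Proof of the corollaries.** Corollary 1.5 follows from the bounds $\Lambda M/N\le(M/N)\ln(eN/M)$ and $V/N^2\le2M/N$.

For $\delta$-smooth margins with $n\ge m$, we have $M\le N/(\delta m)$ and $V\le2N^2/(\delta^2mn)$. Also $z_{ij}\ge\delta^3N/(mn)$ by [Ba10, Corollary 2.5], so $\sigma_S(Z)\ge\delta^4N$. Corollary 1.6 follows from Theorem 1.4 with $t=\epsilon\delta^4N/2$. $\square$

## 6. Two examples

In this section $c$ denotes a small positive absolute constant.

**(6.1) The exponent is of the right order.** Let $m,n$ be even, let $z=4k-1$ for a positive integer $k$, and let $r_i=zn$ and $c_j=zm$ for all $i,j$. Then $z_{ij}=\mathbf Ed_{ij}=z$, $\Lambda=1$ and $V=z(1+z)mn\le2M^2$. Let $S=\{(i,j):i+j\text{ is even}\}$ and $X=\sigma_S(D)-\sigma_S(Z)$. We claim that
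$$\Pr\{X\ge t\}\ge\tfrac14e^{-O(t^2/V)}\quad\text{for }M\le t\le cN. \tag{6.1.1}$$

By Corollary 2.3(2),
$$4k=\sum_{s\ge0}\Pr\{d_{ij}\ge s\}\le k\sum_{s\ge0}\Pr\{d_{ij}\ge k\}^s,$$
so $\Pr\{d_{ij}\ge k\}\ge3/4$.

Divide the table into $mn/4$ blocks of size $2\times2$ and condition on the margins of all the blocks. The blocks become independent, and the contribution of each to $X$ is uniform on an arithmetic progression with difference $2$.

Call a block *good* if its progression has more than $k$ terms. This holds if both diagonal entries of the block are at least $k$, so each block is good with probability at least $1/2$. For $0\le\theta\le1/k$, the centered contribution of a good block has Laplace transform at least $1+\theta^2k^2/6\ge e^{\theta^2k^2/12}$. For the other blocks it is at least $1$. Since $\mathbf EX=0$, Jensen's inequality gives
$$\mathbf Ee^{\theta X}\ge e^{\theta^2k^2mn/96}\ge e^{c\theta^2V}.$$

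By the Paley–Zygmund inequality and (5.1.1),
$$\Pr\{X\ge c\theta V-\theta^{-1}\ln2\}\ge\tfrac14e^{-O(\theta M+\theta^2V)}.$$
The choice $\theta=2t/(cV)$ proves (6.1.1).

The summand $N$ in $V$ is needed as well. For permutation matrices $M=r_1c_1=1$, while the sum over a quadrant is hypergeometric with variance asymptotic to $N/16$.

**(6.2) The shift $M$ is necessary.** Let $l\ge k$. Take $k$ rows with sum $3l$ and $k$ rows with sum $10l$. Take $l$ columns with sum $3k$ and $l$ columns with sum $10k$. These margins are $1/4$-smooth, $M=10l$ and $N=13kl$.

Listing the smaller lines first, we see from (1.1.1) that $Z$ consists of four constant blocks with values
$$\begin{pmatrix}1&2\\2&8\end{pmatrix},$$
because $\frac12\cdot\frac89=\frac23\cdot\frac23$. Let $S$ be the block of ones. We claim that for every sufficiently large fixed $k$,
$$\Pr\{|\sigma_S(D)-\sigma_S(Z)|\ge cM\}\to1\quad\text{as }l\to\infty. \tag{6.2.1}$$

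Sample the columns independently with their prescribed sums. Give a column probability proportional to $\lambda^y$, where $y$ is the sum of its entries in the $k$ smaller rows. Conditioned on the row sums, the resulting table is uniform.

Let $\bar y_1$ and $\bar y_2$ be the means of $y$ for the column sums $3k$ and $10k$. Choose $\lambda>0$ so that $\bar y_1+\bar y_2=3k$. The expected row sums are then the prescribed ones. By the local limit theorem, the probability of the condition decays only polynomially in $l$. Hoeffding's inequality now shows that $\sigma_S(D)/l\to\bar y_1$ in probability. Since $\sigma_S(Z)=kl$, it remains to show that $|\bar y_1-k|$ stays away from $0$ for large $k$.

Suppose instead that $\bar y_1=k+o(1)$, and hence $\bar y_2=2k+o(1)$, along a sequence $k\to\infty$. For a column with sum $s$, the law of $y$ is proportional to
$$\binom{y+k-1}{k-1}\binom{s-y+k-1}{k-1}\lambda^y.$$
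The second difference of its logarithm is at most $-c/k$ throughout. Within $o(k)$ of the mean, it is asymptotic to $-2/(3k)$ for $s=3k$ and to $-13/(72k)$ for $s=10k$. By Laplace's method, the variance $\sigma^2$ of $y$ is asymptotic to $3k/2$ and to $72k/13$ respectively.

Comparing consecutive probabilities gives $\lambda\,\mathbf E(y+k)(s-y)=\mathbf E\,y(s-y+k)$, that is,
$$\lambda=\frac{\bar y(s-\bar y+k)-\sigma^2}{(\bar y+k)(s-\bar y)-\sigma^2}.$$
For $s=3k$ this yields $\lambda=\frac34-\frac3{32k}+o(1/k)$. For $s=10k$ it yields $\lambda=\frac34-\frac3{52k}+o(1/k)$. This contradiction proves (6.2.1).

Here $M/N=10/(13k)$ is an arbitrarily small constant. So the hypothesis of Corollary 1.5 cannot be weakened to $M\le cN$.
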